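\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,parskip}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ecc}{\operatorname{ecc}}

\title{$L^q$-spectra of self-affine measures: \\ non-computability, prescribed spectra, \\ and Post correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

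\begin{document}
\maketitle

\begin{abstract}
We determine the possible $L^q$-dimensions of self-affine measures with rational coefficients, for rational $q>1$. The upper and lower $L^q$-dimensions range over exactly the non-negative upper and lower limits of computable sequences, and strongly separated systems of triangular matrices attain every positive such value. Falconer's generic value $d_q$ is always computable from above. Conversely, in $\R^d$ with $d\geq3$, every function on a half-line $[q_0,\infty)$ which is computable from above and satisfies a non-degenerate form of the usual constraints on $L^q$-dimensions is realised by a rational, strongly separated, Zariski dense system, both as $d_q$ and as the true dimension. So no algorithm approximates either quantity in general, and the problem of effective estimation raised by Fraser, Lee, Morris and Yu has a negative answer. The proofs use instances of Post's correspondence problem whose solutions have prescribed letter frequencies.
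\end{abstract}

\section{Introduction and summary of results}

A self-affine measure is determined by finitely many numbers, and much work has gone into extracting its $L^q$-spectrum from them. There are formulae for separated diagonal systems \cite{FW,Fraser,Kol}. Falconer \cite{Fal} showed that, for $1<q\leq2$ and almost all translations, the $L^q$-dimension is given by a number $d_q$ defined through a limit of sums over matrix products. Fraser, Lee, Morris and Yu \cite{FLMY} disproved closed forms proposed in \cite{Fraser} and \cite{FM}, replaced them by bounds, and drew attention to the problem of finding a closed form for $d_q$ or, failing that, an effective way to estimate it. The theory of self-affine sets gives grounds for hope. For separated Zariski dense systems the Hausdorff dimension equals the affinity dimension \cite{BHR,LPZ}, which can be computed to any accuracy \cite{Morris}. We show that for $q>1$ there is no such method, even when all the data are rational, and we identify exactly which values occur.

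Our first setting is that of triangular matrices, as in \cite{FM}, and here we study the $L^q$-dimensions of the measure itself. By definition these are upper and lower limits of computable sequences. We prove that nothing more is true: every positive number of this kind occurs for a strongly separated triangular system, in $\R^4$ if the number is less than $1$, see Theorem \ref{triangular}. In particular, the upper correlation dimension of such a measure may be impossible to compute even with an oracle for the halting problem.

Our second setting is Falconer's generic one. The function $q\mapsto d_q$ can always be approximated from above. For $d\geq3$ and $q_0>1$ we show that, among non-degenerate candidates for an $L^q$-spectrum on $[q_0,\infty)$, this property characterises those which come from rational systems on $\R^d$, see Theorem \ref{main}. The systems we construct are strongly separated and Zariski dense, and they obey both Falconer's formula and the multifractal formalism in this range. It follows that the values of $d_2$ in $(0,d)$ are exactly the upper semicomputable numbers in that interval, see Corollary \ref{values}. If real coefficients are allowed then the computability condition disappears and the construction works in the plane, see Theorem \ref{real}. We also obtain phase transitions of arbitrary kind, see Corollary \ref{phase}. The rational planar case remains open.

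The form of these results is modelled on Hochman and Meyerovitch's description of the entropies of multidimensional shifts of finite type \cite{HM}. The encoding of Post's correspondence problem in matrices is due to Paterson \cite{Pat}. Tsitsiklis and Blondel \cite{TB} used products equal to zero to show that the lower spectral radius cannot be approximated, but this device is unavailable for invertible matrices. Undecidable topological properties of self-affine and graph-directed sets were found by Dube \cite{Dube} and Jolivet and Kari \cite{JK}. Cancellation in products of invertible matrices is known to cause discontinuities \cite{BM} and phase transitions \cite{Rush,MQ}, and our summation over long blocks resembles the Hofbauer-type analysis of Mohammadpour and Quas \cite{MQ}. Spectra of general measures were prescribed by Barral \cite{Barral}, and pressure functions of continuous potentials by Kucherenko and Quas \cite{KQ}; in both cases there are infinitely many parameters to choose.

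Both settings rely on one combinatorial tool. This is an instance of Post's correspondence problem with an essentially unique infinite solution, whose letter frequencies follow a given computable sequence, see Theorem \ref{tiles}.

\section{Preliminaries and Post correspondence}

We refer to \cite{FalBook} for fractal geometry and to \cite{HU} for Turing machines.

\begin{defn}[Self-affine system]
A \emph{system} on $\R^d$ is a finite family of invertible contractions $S_i(x)=A_ix+t_i$, $i\in\I$, with a positive probability vector $(p_i)$. Its \emph{self-affine measure} is the probability measure $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$, and $F$ is the support of $\mu$. The system is \emph{rational} if all $A_i,t_i,p_i$ are rational, \emph{strongly separated} if the sets $S_i(F)$ are disjoint, and \emph{Zariski dense} if the $A_i$ generate a Zariski dense subgroup of $GL_d(\R)$.
\end{defn}

A word used as a subscript denotes the corresponding product, so $A_{\bi}=A_{i_1}\cdots A_{i_n}$. The prefix of length $n$ of a sequence $\xi$ is $\xi|_n$.

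\begin{defn}[$L^q$-spectrum and dimensions]
For $q>1$ let $I_q(r)=\int\mu(B(x,r))^{q-1}\,d\mu(x)$. The upper and lower limits of $\log I_q(r)/(-\log r)$ as $r\to0$ are $\overline\tau_\mu(q)$ and $\underline\tau_\mu(q)$. The \emph{$L^q$-dimensions} are $\overline D_q(\mu)=\underline\tau_\mu(q)/(1-q)$ and $\underline D_q(\mu)=\overline\tau_\mu(q)/(1-q)$. We drop the bars when the limits agree.
\end{defn}

As is well known, $I_q(r)$ may be replaced by $\sum_Q\mu(Q)^q$, summed over the cubes of an $r$-mesh.

\begin{defn}[Computability]
A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals. It is $\Pi_2$, $\Sigma_2$ or $\Delta_2$ if it is respectively the upper limit, lower limit or limit of such a sequence \cite{ZW}. A function $s$ on $[q_0,\infty)$ is \emph{upper semicomputable} if the rational pairs $(q,y)$ with $y>s(q)$ can be enumerated by an algorithm.
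\end{defn}

Let $(u_i)$ be a bounded sequence in $\Q^k$ and fix a rational mesh $\varepsilon>0$. Take integers with $n_1=1$ and $n_{i+1}\geq2^{n_i^3}$, and put $u(n)=u_i$ for $n_i\leq n<n_{i+1}$. Define $\zeta_n$ by requiring that $\zeta_1+\dots+\zeta_n$ be $u(1)+\dots+u(n)$ rounded to $\varepsilon\mathbb Z^k$, where each coordinate is either always rounded up or always rounded down. We call $\zeta$ a \emph{slow rounding} of $(u_i)$. Each coordinate of $\zeta_n-u(n)$ has modulus less than $\varepsilon$, so $\zeta$ takes finitely many values.

\begin{defn}[Transcript]
Let $\A$ be a finite alphabet, some of whose letters are labelled by values of $\zeta$. A sequence $\xi\in\A^{\mathbb N}$ is a \emph{transcript} of $\zeta$ if it splits into consecutive \emph{rows}, the $t$th of which spells out $\zeta|_{L_t}$ in the following sense. Each labelled letter stands for its label, and the row has one or two unlabelled letters, each standing for at most two consecutive terms. We require that $L_1=0$, that $L_{t+1}-L_t\in\{0,1\}$, and that $t\leq C^{L_t+1}$ for some constant $C$.
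\end{defn}

\begin{lem}\label{means}
Let $\xi$ be a transcript of a slow rounding of $(u_i)$. The unlabelled letters of $\xi$ have density zero. The limit points of the mean label of $\xi|_n$ include all limit points of $(u_i)$, and lie in the convex hull of those points.
\end{lem}

\begin{proof}
Row $t$ has $L_t+O(1)$ letters, and $L_t\to\infty$ in steps of at most one. So the unlabelled letters and the incomplete last row form a vanishing proportion of $\xi|_n$. Up to $o(1)$, the mean label is therefore a weighted average of the means of the words $\zeta|_{L_t}$, which gives the assertion about the convex hull. For $n_i^2\leq L<n_{i+1}$ the mean of $\zeta|_L$ is $u_i+O(1/n_i)$. The rows with $L_t<n_i^2$ contain $e^{O(n_i^2)}$ letters, while those with $L_t<n_{i+1}$ contain at least $2^{n_i^3}-O(1)$. At the end of the latter rows the mean label is $u_i+o(1)$.
\end{proof}

A \emph{tile} is a pair $a=(g(a),h(a))$ of non-empty words in some finite set of symbols. We extend $g$ and $h$ to words of tiles by concatenation. Two words are \emph{comparable} if one is a prefix of the other. The result with which we end this section adapts the standard simulation of a Turing machine by tiles \cite[Chapter 8]{HU}.

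\begin{thm}\label{tiles}
Let $(u_i)$ be a bounded computable sequence in $\Q^k$, and fix the mesh and the directions of rounding. Then some slow rounding of $(u_i)$ has a transcript $\xi$ over a finite set $\A$ of tiles such that:
\begin{enumerate}[(i)]
\item $|g(a)|\leq3$ and $|h(a)|\leq4$, and $g(a),h(a)$ begin with different symbols unless $a=\xi_1$;
\item $g(\xi|_n)$ is a prefix of $h(\xi|_n)$, and both have length $n+o(n)$;
\item if $w$ is non-empty and $g(w),h(w)$ are comparable, then $g(w)$ is a proper prefix of $h(w)$, and deleting the last letter of $w$ leaves a prefix of $\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n_{i+1}$ be the least $n\geq2^{n_i^3}$ such that a fixed algorithm outputs $u_1,\dots,u_{i+1}$ within $\log_2n$ steps. Then $\zeta_{n+1}$ can be computed in space $O(n)$. Hence there is a deterministic Turing machine, started on a blank one-sided tape, which behaves as follows. The $n$th cell receives the permanent label $\zeta_n$ when it is first written on. Having written on $n$ cells, the machine computes $\zeta_{n+1}$ inside those cells and then writes on the next one. (Enlarge the tape alphabet, and store finitely many initial values in the states.) The machine never repeats a configuration, so it spends at most $C^{L+1}$ steps with at most $L$ cells written.

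Record a configuration as the written part of the tape followed by $\#$, with the state placed just before the scanned cell. Consider the pairs $(X,X)$, for $X$ a tape symbol or $\#$, and the following pairs. If in state $\mathsf q$, reading $X$, the machine writes $Y$ and enters state $\mathsf p$, take $(\mathsf qX,Y\mathsf p)$ for a right move, or $(Z\mathsf qX,\mathsf pZY)$ with $Z$ any tape symbol for a left move. For moves from an unwritten cell take $(\mathsf q\#,Y\mathsf p\#)$ or $(Z\mathsf q\#,\mathsf pZY\#)$ instead. Introduce a barred copy of every symbol, and let each pair $(l,r)$ give two tiles $(l,\bar r)$ and $(\bar l,r)$. Add the starting tile $(\$,\$\mathsf q_0\#)$, where $\$$ is new and $\mathsf q_0$ is the initial state. Tiles which copy a single written cell receive the label of that cell.

Only the starting tile has comparable words. After it, the excess of $h(w)$ over $g(w)$ always consists of the unread part of one configuration followed by the beginning of the next, and contains exactly one $\#$ or $\bar\#$. These symbols occur in a word $g(a)$ only at its end. So the next tile preserves comparability precisely when $g(a)$ is a prefix of the excess. This determines the tile, with one exception: just before a left move one may wrongly copy $Z$, and then no further tile fits. Let $\xi$ be the sequence which never makes this error. Its rows are the starting tile and then the groups of tiles reading the successive configurations, so it is a transcript. Properties (i) and (iii) are now clear. Property (ii) holds because all but boundedly many tiles in each row copy one symbol, and the excess is no longer than a row, up to a bounded error.
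\end{proof}

\section{Triangular systems and the $L^q$-spectrum}

Planar diagonal systems with the rectangular open set condition have a spectrum described by the spectra of two self-similar projections \cite{FW,Fraser}. For triangular matrices the relevant projection varies from one cylinder to another. We use this freedom to prove the following.

\begin{thm}\label{triangular}
Let $q>1$ be rational and let $x>0$. There is a rational system with $\overline D_q(\mu)=x$ if and only if $x$ is $\Pi_2$. There is one with $\underline D_q(\mu)=x$ if and only if $x$ is $\Sigma_2$, and one with $\overline D_q(\mu)=\underline D_q(\mu)=x$ if and only if $x$ is $\Delta_2$. In each case, if $x<k$ then the system can be taken to be strongly separated and upper triangular on $\R^{4k}$.
\end{thm}

The conditions are necessary. Given a rational system and $n$, we can compute $N$ such that the measure $\sum_{\bi\in\I^N}p_{\bi}\delta_{S_{\bi}(0)}$ is obtained from $\mu$ by moving mass through distances at most $2^{-n}$. Its moment sum on the $2^{-n}$-mesh is computable and is within a constant factor of that of $\mu$.

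For sufficiency we may assume $x<1$, since the $k$-fold product of a system with itself multiplies both dimensions by $k$. The rest of the section treats this case.

\subsection{A family of examples}

Choose positive rationals $a,b,\sigma$ with
\[
a\leq(q-1)/240,\qquad \sigma<1,\qquad qb+a\leq(q-1)\sigma,
\]
such that $x$ is interior to the image of $[0,1]$ under
\begin{equation}\label{calibrate}
u\longmapsto\frac{qb+a/2+au/16}{q-1}.
\end{equation}
This is possible with $a$ small. Truncating and rescaling a sequence which defines $x$, we see that it is enough to do the following. Given a computable sequence $(u_i)$ of rationals in $[0,1]$, we must find a system whose upper and lower $L^q$-dimensions are the images of $\limsup u_i$ and $\liminf u_i$ under \eqref{calibrate}.

Apply Theorem \ref{tiles} with mesh $1$, so that the labels are $0$ and $1$. Let $\C=\A\cup\{e,o\}$ be the set of \emph{types}. Put $g(e)=h(e)=*$, and let $g(o),h(o)$ be two distinct symbols; all three symbols are new. Tiles labelled $1$ have cost $9a/8$, all other tiles and $o$ have cost $a$, and $e$ has cost $0$. Write $C_k$ for the total cost of $\xi|_k$.

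Take $\lambda=n^{-H}$, where $H$ is an integer clearing the denominators of all exponents below and the integer $n$ is large. Number the symbols $1,\dots,M$ and set $\val(w_1\cdots w_l)=\sum_jw_j\lambda^{j-1}$. Every map of type $c$ has linear part
\[
A_c=\lambda\begin{pmatrix}1&0&0&0\\0&1&\val(g(c))&\val(h(c))\\0&0&\lambda^{|g(c)|}&0\\0&0&0&\lambda^{|h(c)|}\end{pmatrix}.
\]
The maps are as follows.
\begin{itemize}
\item For each tile $c$ there is one map, with probability $\lambda^{b+\cost(c)/q}$.
\item There are $\lambda^{-1/2}$ maps of type $e$, with equal probabilities summing to $\lambda^b$.
\item There are $\lambda^{-\sigma}$ maps of type $o$, sharing the remaining probability equally.
\end{itemize}
The $j$th map of type $e$ has translation $jv$, where $v=(0,0,1,-1)$. The other maps have the translations $(z,0,0,0)$, $z=1,2,3,\dots$, in any order. The system is rational. It is strongly separated, since the third coordinate separates any two maps of type $e$ and the first coordinate separates all other pairs.

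For a word $w$ of types, let $m(w)$ be the length of the longest common prefix of $g(w)$ and $h(w)$. The product $A_{c_1}\cdots A_{c_n}$ is $\lambda^n$ times a matrix of the displayed form, built from the reversed word $w=c_n\cdots c_1$. Its norm is therefore comparable to $\lambda^n$. Moreover
\begin{equation}\label{size}
\tfrac12\lambda^{n+m(w)}\leq\|A_{c_1}\cdots A_{c_n}v\|_\infty\leq2M\lambda^{n+m(w)}.
\end{equation}
Here the lower bound comes from the second coordinate if both $g(w)$ and $h(w)$ continue beyond their common prefix, and from the third or fourth coordinate otherwise.

Write $w=e^iw'$, where $w'$ does not begin with $e$, and let $k$ be the length of the longest common prefix of $w'$ and $\xi$. Then
\begin{equation}\label{match}
m(w)=i+m(w'),\qquad k\leq m(w')\leq9k,\qquad m(w')=k+o(k).
\end{equation}
Indeed, if $k=0$ then $m(w')=0$ by Theorem \ref{tiles}(i). Suppose $k\geq1$. By Theorem \ref{tiles}(iii), and because the symbols of $e$ and $o$ are new, the words $g(w'|_{k+2})$ and $h(w'|_{k+2})$ are not comparable whenever $w'$ is this long. So $|g(\xi|_k)|\leq m(w')\leq|g(\xi|_k)|+6$, and \eqref{match} follows.

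\subsection{The moment sums}

We claim that
\begin{equation}\label{moment}
I_q(\lambda^N)=\lambda^{qbN+C_{\lceil N/2\rceil}+o(N)}.
\end{equation}
By Lemma \ref{means}, the upper and lower limits of $C_k/k$ are $a+\frac a8\limsup u_i$ and $a+\frac a8\liminf u_i$. So \eqref{moment} will complete the proof of Theorem \ref{triangular}. Below, implicit constants may depend on the system but not on $N$ or on any word.

\begin{proof}[Proof of \eqref{moment}]
The \emph{shape} of $\bi\in\I^N$ is the word obtained by replacing each index of type $e$ by the letter $e$. Cylinders of different shapes are more than $\lambda^N$ apart in the first coordinate. Fix a shape, with types $\bc=c_1\cdots c_N$. Let $P$ be its total probability and $\nu$ the conditional measure on its cylinders. Then $\nu$ is within distance $O(\lambda^N)$ of the law of
\begin{equation}\label{random}
\text{constant}+\sum_{n:\,c_n=e}j_n\,A_{c_1}\cdots A_{c_{n-1}}v,
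\end{equation}
where the $j_n$ are independent and uniform on $\{1,\dots,\lambda^{-1/2}\}$. Define the \emph{level} of a position $n$ with $c_n=e$ to be $n+m(c_{n-1}\cdots c_1)$. Call the position \emph{hidden} if its level exceeds $N$ and \emph{exposed} otherwise.

\emph{Lower bound.} Take the shape $\xi_k\cdots\xi_1e^{N-k}$ with $k=\lceil N/2\rceil$. By \eqref{match} all its positions of type $e$ are hidden, so by \eqref{size} the support of $\nu$ has diameter $O(\lambda^N)$. Hence $I_q(C\lambda^N)\geq P^q=\lambda^{qbN+C_k}$ for a constant $C$. Changing $N$ by a bounded amount gives the lower bound in \eqref{moment}.

\emph{Upper bound.} Let $L=L(\bc)$ be the number of distinct levels of exposed positions. Select one position for each of these levels and condition on the other $j_n$. By \eqref{size}, and since $M\lambda^{1/2}$ is small, \eqref{random} is then uniform on $\lambda^{-L/2}$ points which are $\lambda^N$-separated. Thus every ball of radius $\lambda^N$ has $\nu$-measure $O(\lambda^{L/2})$. The $q$th powers of the probabilities of the maps of type $o$ sum to at most $\lambda^{(q-1)\sigma}\leq\lambda^{qb+a}$. Since $(q-1)/2\geq120a$, we obtain
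\begin{equation}\label{costsum}
I_q(\lambda^N)\leq C\lambda^{qbN}\sum_{\bc\in\C^N}\lambda^{\Theta(\bc)},\qquad\Theta(\bc)=\sum_{n=1}^N\cost(c_n)+120aL(\bc).
\end{equation}

Consider the maximal runs of the letter $e$ in $\bc$. Along a run the level increases in steps of $2$, so the exposed positions form an initial segment. Read $\bc$ backwards from just before a run $R$, for as long as it agrees with $\xi$. We call the positions read the \emph{history} of $R$, and write $k(R)$ for their number. Different runs have disjoint histories.

Let $R_0$ be the first run containing a hidden position. Let $k=k(R_0)$, and let $i$ be the number of exposed positions in $R_0$; if there is no such run put $k=i=0$. A position is \emph{spare} if it is neither hidden nor in the history of $R_0$. Let $s$ be the number of spare positions. By \eqref{match}, the first hidden position is within $i+k+o(N)$ of the end of the word. So $N\leq2k+s+i+o(N)$, and
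\begin{equation}\label{history}
C_k\geq C_{\lceil N/2\rceil}-\tfrac9{16}a(s+i)-o(N).
\end{equation}

Call a run $R\neq R_0$ \emph{long} if its number $E$ of exposed positions exceeds $k(R)/2$. Let $s_1$ count the spare positions not of type $e$, and let $s_2$ count the exposed positions in long runs. The remaining runs other than $R_0$ have at most $s_1/2$ exposed positions in total, so
\[
s\leq\tfrac32s_1+s_2+i.
\]
If a long run starts at $n$, then by \eqref{match} its exposed positions and their $E$ distinct levels all lie in $[n,n+20E)$. By the Vitali covering lemma, some disjoint subfamily of these intervals has total length at least $s_2/3$. Hence $L\geq s_2/60$. Also $L\geq i$, so $120L\geq s_2+2i$. Using \eqref{history},
\[
\Theta(\bc)\geq C_k+a(s_1+s_2+2i)\geq C_k+a\big(\tfrac23s+i\big)\geq C_{\lceil N/2\rceil}+\tfrac1{10}as-o(N).
\]

It remains to count words. Let $n<n'$ be the first hidden positions of two different runs. The history and exposed part of the later run lie between $n$ and $n'$. So $N-n'<9(n'-n)$ by \eqref{match}, that is, $N-n'<\frac9{10}(N-n)$. The hidden positions therefore form $O(\log N)$ intervals, and there are $e^{O(\log^2N)}$ choices for them and for the history of $R_0$. After these choices, $\bc$ is determined by its spare letters, for which there are at most $|\C|^s$ possibilities. Since $|\C|\lambda^{a/10}\leq1$ for small $\lambda$, the sum in \eqref{costsum} is at most $\lambda^{C_{\lceil N/2\rceil}-o(N)}$.
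\end{proof}

\subsection{An example}

Enumerate the Turing machines and let $x=\sum4^{-n}$, summed over those $n\geq1$ for which the $n$th machine halts on every input. This number is $\Pi_2$, and it is not computable from an oracle for the halting problem \cite{ZW}. By Theorem \ref{triangular} it equals $\overline D_2(\mu)$ for a rational, strongly separated, triangular system on $\R^4$. For the same system, Falconer's value, recalled next, is simply $d_2=\log\sum_ip_i^2/\log\lambda$.

\section{Generalised $q$-dimensions of Zariski dense systems}

Write $\alpha_1\geq\dots\geq\alpha_d$ for the singular values of a matrix. The \emph{singular value function} is $\phi^s=\alpha_1\cdots\alpha_{k-1}\alpha_k^{s-k+1}$ for $k-1<s\leq k\leq d$, and $\phi^s=|\det|^{s/d}$ for $s>d$.

\begin{defn}
For $q>1$, $d_q$ is the unique $s$ at which the strictly increasing function
\begin{equation}\label{pressure}
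s\longmapsto\lim_{n\to\infty}\Big(\sum_{\bi\in\I^n}p_{\bi}^q\,\phi^s(A_{\bi})^{1-q}\Big)^{1/n}
\end{equation}
equals $1$.
\end{defn}

Falconer \cite[Theorem 6.2]{Fal} proved that if all $\|A_i\|<1/2$ and $1<q\leq2$, then $D_q(\mu)=\min\{d_q,d\}$ for almost all translations.

For any compactly supported probability measure on $\R^d$, the function $T=\overline\tau$ is convex on $[1,\infty)$ with $T(1)=0$. Also $T(q)/q$ is non-increasing and $T(q)\geq d(1-q)$. Consequently $-T'_+(q_0)\leq T(q_0)/(1-q_0)\leq d$ for $q_0>1$, and both inequalities are strict unless $T$ is affine on $[1,q_0]$. Apart from that degenerate case, every spectrum thus belongs to the following class.

\begin{defn}[Admissible function]
Let $q_0>1$. A convex function $T\colon[q_0,\infty)\to\R$ is \emph{admissible} if $T(q)/q$ is non-increasing and
\[
-T'_+(q_0)<\frac{T(q_0)}{1-q_0}<d.
\]
We write $s(q)=T(q)/(1-q)$, $\beta_0=-T'_+(q_0)$, $\beta_\infty=-\lim_{q\to\infty}T(q)/q$ and $T^*(\beta)=\inf_{q\geq q_0}(T(q)+q\beta)$. A system \emph{realises} $T$ if
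\[
D_q(\mu)=d_q=s(q)\qquad\text{for all }q\geq q_0
\]
and, for each $\beta\in[\beta_\infty,\beta_0]$, the set of points at which $\mu$ has local dimension $\beta$ has Hausdorff dimension $T^*(\beta)$.
\end{defn}

\begin{thm}\label{main}
Let $d\geq3$, let $q_0>1$ be rational and let $T$ be admissible. The following are equivalent.
\begin{enumerate}[(a)]
\item The function $s$ is upper semicomputable.
\item Some rational system on $\R^d$ has $d_q=s(q)$ for all $q\geq q_0$.
\item Some rational, strongly separated, Zariski dense system on $\R^d$ realises $T$.
\end{enumerate}
\end{thm}

\begin{thm}\label{real}
Let $d\geq2$ and $q_0>1$. Every admissible function is realised by a strongly separated, Zariski dense system on $\R^d$ with real coefficients.
\end{thm}

In both theorems the systems constructed continue to realise $T$ after a small perturbation of the translations.

Clearly (c) implies (b). The sums in \eqref{pressure} are supermultiplicative in $n$, since $\phi^s$ is submultiplicative. So $d_q<s$ if and only if one of these sums exceeds $1$. For rational data this can be verified in finite time whenever it is true, and so (b) implies (a).

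For the remaining assertions we use the fact that, when $q>1$, a cylinder of given mass and volume contributes most if it is round. We first make this quantitative. We then construct matrices whose products are nearly conformal only along words dictated by a given sequence.

\subsection{A lower bound for nearly conformal systems}

\begin{prop}\label{geometry}
Let $d\geq2$, $q_0>1$ and $0<\kappa<1$, and put $\gamma=\kappa/(2d)$ and $\eta=\gamma/(3d+2)$. Let $\C$ be a finite set of types, and let $\lambda>0$ be small in terms of $d,q_0,\kappa,|\C|$. Suppose that $|\I|\leq\lambda^{\kappa-d}$ and that $N_c$ indices have type $c$. Suppose each of these has probability $p_c$ and linear part $\lambda G_c$, where $G_c\in SL_d(\R)$ and $\|G_c^{\pm1}\|\leq\lambda^{-\eta}$.

Then, for a non-empty open set of translations, the system is strongly separated and has the following property. Let $q\geq q_0$ and $\kappa\leq s\leq d-\kappa$, and put $W_c=N_cp_c^q\lambda^{s(1-q)}$. If $W_c\leq\lambda^{-\eta(q-1)}$ for all $c$, and
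\[
Z=\sum_{\bc}W_{\bc}\,\|G_{\bc}\|^{-\gamma(q-1)}<\infty,
\]
where the sum is over all finite words of types, then $\underline D_q(\mu)\geq s$ and $d_q\geq s$.
\end{prop}

\begin{proof}
\emph{Step 1: the translations.} Let $\Lambda=\lambda^{1-2\eta}$ and $n_{c,k}=\lambda^{-\eta}\max\{1,N_c\Lambda^k\}$. Choose the $t_i$ one at a time, each uniformly among the points of $[0,1]^d$ at distance more than $2\Lambda$ from those already chosen. As $|\I|\Lambda^d\leq\lambda^{\kappa-2d\eta}$ is small, each has conditional density at most $2$.

The $3\Lambda$-neighbourhood of an affine subspace of codimension $k$ meets the cube in volume $O(\Lambda^k)$. With $n=\lceil n_{c,k}\rceil$, the probability that it contains $n$ points of type $c$ is at most
\[
\binom{N_c}{n}(C\Lambda^k)^n\leq(eC\lambda^\eta)^n\leq2^{-\lambda^{-\eta}}.
\]
Take a union bound over a net of $\Lambda^{-O(1)}$ subspaces. We obtain translations such that, for all $c$ and $1\leq k\leq d$, the $2\Lambda$-neighbourhood of any subspace of codimension $k$ contains at most $n_{c,k}$ points of type $c$. After any small perturbation, this bound and the separation of the $t_i$ still hold with $\Lambda$ in place of $2\Lambda$. Since $S_i(F)\subset B(t_i,\Lambda/3)$, the sets $S_i(F)$ are at least $\Lambda/3$ apart.

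\emph{Step 2: one iteration.} For an invertible matrix $H$ let
\[
\Phi(H)=\int\mu\big(H^{-1}B(y,1)\big)^q\,dy.
\]
This is at most the volume of the unit ball, and is unchanged if $\mu$ is translated. Suppose $\alpha_k(H)\geq\lambda^{-1}$. Then $H^{-1}B(y,1)$ lies within $\lambda$ of a subspace of codimension $k$, so it meets at most $n_{c,k}$ of the sets $S_i(F)$ of type $c$. We apply H\"older's inequality, as in \cite{PS}, and integrate to get
\[
\Phi(H)\leq|\C|^{q-1}\sum_cn_{c,k}^{q-1}N_cp_c^q\,\Phi(\lambda HG_c).
\]
Now $N_cp_c^q\leq\lambda^{(q-1)(s-\eta)}$ and $(N_cp_c)^q\Lambda^{k(q-1)}\leq\lambda^{(q-1)(k-2d\eta)}$. Also $|\C|^q\leq\lambda^{-\eta(q-1)}$ for all $q\geq q_0$. Hence
\begin{equation}\label{onestep}
\Phi(H)\leq\lambda^{(q-1)(\min\{s,k\}-(2d+2)\eta)}\max_i\Phi(HA_i).
\end{equation}

\emph{Step 3: iterating.} Suppose $\alpha_d(H)\geq1$, and let $m_k=\lfloor\log\alpha_k(H)/\log\lambda^{-1-\eta}\rfloor$. Multiplication by $A_i$ reduces a singular value by a factor of at most $\lambda^{-1-\eta}$. So we may apply \eqref{onestep} $m_1$ times, using $k(n)=\#\{k:m_k\geq n\}$ at the $n$th step. We have
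\[
\sum_n\min\{s,k(n)\}\geq\frac{\log\phi^s(H)}{(1+\eta)\log\lambda^{-1}}-d,\qquad m_1\leq\frac{\log\|H\|}{\log\lambda^{-1}},
\]
and $\phi^s(H)^{1/(1+\eta)}\geq\phi^s(H)\|H\|^{-d\eta}$. Therefore, with $C$ independent of $H$,
\begin{equation}\label{apriori}
\Phi(H)\leq C\big(\phi^s(H)\,\|H\|^{-\gamma}\big)^{1-q}.
\end{equation}

\emph{Step 4: conclusion.} For $G\in SL_d(\R)$ put $\ecc(G)=\alpha_1(G)/\alpha_d(G)\geq\|G\|$. The function $t\mapsto\log\phi^t(G)$ is concave on $[0,d]$ and vanishes at both ends. At $t=1$ and $t=d-1$ it is at least $\frac1d\log\ecc(G)$. So $\phi^s(G)\geq\ecc(G)^{2\gamma}$. This gives $\sum_{\bi}p_{\bi}^q\phi^s(A_{\bi})^{1-q}\leq Z$, and hence $d_q\geq s$.

For large $R$, stop each infinite word at its first prefix $\bi$ with $R\alpha_d(A_{\bi})\leq\lambda^{-2}$. The resulting sets $R\,S_{\bi}(F)$ are at least $\lambda^{-2}\Lambda/3>2$ apart, so
\[
\Phi(R\,\mathrm{Id})=\sum_{\bi}p_{\bi}^q\,\Phi(RA_{\bi}).
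\]
If $\bi$ has types $\bc$, then $\alpha_d(RA_{\bi})\geq1$ and $\|RA_{\bi}\|\leq\lambda^{-2}\ecc(G_{\bc})$, while $\phi^s(RA_{\bi})\geq R^s\lambda^{s|\bi|}\ecc(G_{\bc})^{2\gamma}$. By \eqref{apriori}, $\Phi(R\,\mathrm{Id})\leq C'R^{s(1-q)}Z$. Finally $I_q(r)\leq C''\Phi((2r)^{-1}\mathrm{Id})$ by Fubini's theorem, so $\underline D_q(\mu)\geq s$.
\end{proof}

\subsection{Matrices which enforce a sequence}

Given a finite alphabet $\A$ and $\xi\in\A^{\mathbb N}$, take as types $\C=\{\mathsf l_a,\mathsf r_a:a\in\A\}\cup\{\mathsf m\}$. The \emph{blocks} are the words
\[
\bb_n=\mathsf l_{\xi_n}\cdots\mathsf l_{\xi_1}\,\mathsf m\,\mathsf r_{\xi_1}\cdots\mathsf r_{\xi_n},\qquad n\geq0.
\]

\begin{prop}\label{enforce}
Suppose that either (I) $d\geq3$ and $\A,\xi$ are as in Theorem \ref{tiles}, or (II) $d\geq2$ and $\A,\xi$ are arbitrary. For all small $\delta>0$ there are matrices $G_c$, $c\in\C$, generating a Zariski dense subgroup of $SL_d(\R)$, such that:
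\begin{enumerate}[(i)]
\item $\|G_c^{\pm1}\|\leq\delta^{-20}$;
\item $\log\|G_{\bb_n}\|=o(n)$;
\item every word $\bc$ can be cut into $b$ blocks and $u$ single letters other than $\mathsf m$ in such a way that $\|G_{\bc}\|\geq c_d\,\delta^{(4b-u)/d}$, where $c_d>0$ is a constant.
\end{enumerate}
In case (I) the matrices can be taken rational if $\delta^{1/d}$ is rational.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to syllables.} Fix a non-empty open set $\mathcal U\subset SL_d(\R)$ and constants $c_0,C_0>0$ such that all entries of $J^{\pm1}$ have modulus in $[c_0,C_0]$ when $J\in\mathcal U$. Let $K\geq2/c_0$ be a large integer. An entry of a matrix is \emph{dominant} if its modulus is at least $K$ times that of every other entry.

Let $\mathcal K$ be the cone of vectors with $\min_i|x_i|\geq\frac{c_0}{4C_0}\max_i|x_i|$. If $E$ has a dominant entry $v$ in place $(i,j)$ and $x\in\mathcal K$, then $Ex=vx_j(e_i+O(1/K))$. For $K$ large, all coordinates of $J^{\pm1}Ex$ therefore have modulus between $c_0|vx_j|/2$ and $2C_0|vx_j|$, and in particular $J^{\pm1}Ex\in\mathcal K$. So if $E_1,\dots,E_n$ have dominant entries $v_1,\dots,v_n$, then for any choice of signs
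\begin{equation}\label{cone}
\|J^{\pm1}E_1J^{\pm1}E_2\cdots J^{\pm1}E_n\|\geq\prod_k\frac{|v_k|}K.
\end{equation}

We shall define matrices $E_c\in SL_d(\R)$, and put
\[
G_{\mathsf l_a}=JE_{\mathsf l_a}J^{-1},\qquad G_{\mathsf m}=JE_{\mathsf m},\qquad G_{\mathsf r_a}=E_{\mathsf r_a}.
\]
Cut a word between any two consecutive letters which are not of the form $\mathsf{ll}$, $\mathsf{lm}$, $\mathsf{mr}$ or $\mathsf{rr}$, and call the pieces \emph{syllables}. In the product $G_{\bc}$, the factors $J^{\pm1}$ cancel inside each syllable, and exactly one survives at each cut. By \eqref{cone}, (iii) follows if for each syllable $\boldsymbol s$ the matrix $E_{\boldsymbol s}$ has a dominant entry $v$ satisfying these bounds:
\begin{itemize}
\item if $\boldsymbol s$ consists of $u$ letters $\mathsf l$, or of $u$ letters $\mathsf r$, then $|v|\geq K\delta^{-u/d}$;
\item if $\boldsymbol s=\cdots\mathsf l_{y_2}\mathsf l_{y_1}\mathsf m\,\mathsf r_{x_1}\mathsf r_{x_2}\cdots$, then $|v|\geq K\delta^{(4-u)/d}$, where $u=|x|+|y|-2l$ and $l$ is the length of the longest common prefix of $x$, $y$ and $\xi$.
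\end{itemize}
In the second case the syllable is cut into the block $\bb_l$ and $u$ single letters.

Number all tiles and symbols (in case (II), all letters) by $1,\dots,M$, and let $\psi_j(t)=\delta^2t+2Kj$. Given affine maps $\varphi_k(t)=\chi_kt+t_k$ with $\chi_k>0$, $k=1,2$, alter the $d\times d$ identity matrix as follows. Put $\chi_1,\chi_2$ in the first two diagonal places, and $t_1,t_2/\delta$ in the first two places of the last column. Let $E(\varphi_1,\varphi_2)$ be the positive multiple of the result with determinant $1$. Define $E(\varphi_1)$ in the same way using only the first row. Both constructions are homomorphisms.

\emph{Step 2: case (I).} Let $\rho(t)=t+2K$ and put
\[
E_{\mathsf r_a}=E(\psi_a,\psi_{h(a)}),\qquad E_{\mathsf m}=E(\rho,\rho),\qquad E_{\mathsf l_a}=E(\rho\psi_a^{-1}\rho^{-1},\rho\psi_{g(a)}^{-1}\rho^{-1}).
\]
These matrices and their inverses have norm $O(\delta^{-18})$, which gives (i). A syllable containing $\mathsf m$ corresponds to the pair
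\[
(\varphi_1,\varphi_2)=\big(\rho\psi_y^{-1}\psi_x,\ \rho\psi_{g(y)}^{-1}\psi_{h(x)}\big).
\]
For $\bb_n$ all but $o(n)$ factors cancel, by Theorem \ref{tiles}(ii), and this gives (ii).

For a general syllable of any of the three kinds, cancel the common prefix in $\varphi_k$. Suppose that $n_k$ inverse factors $\psi_j^{-1}$ and $n_k'$ direct factors $\psi_j$ remain. Then $\chi_k=\delta^{2(n_k'-n_k)}$. Inspecting the leading digit gives
\[
K\delta^{-2n_k}\leq|t_k|\leq8KM\delta^{-2n_k}.
\]
(When everything cancels, $t_k=2K$. This is the purpose of $\rho$.) The orders of $t_1$ and $t_2/\delta$ are an even and an odd power of $\delta$. So for small $\delta$ the larger of the two is dominant. After normalisation, and since $d\geq3$,
\[
|v|\geq K\delta^{-2\max\{n_1,n_2\}}(\chi_1\chi_2)^{-1/d}\geq K\delta^{-(n_1+n_1'+n_2+n_2')/d}.
\]
In a syllable without $\mathsf m$ nothing cancels, and we are done. Otherwise, if $x$ and $y$ have no common prefix of length $l+2$, then $n_1+n_1'\geq u-2$. If they do have such a prefix $w$, then $g(w)$ and $h(w)$ are not comparable, by Theorem \ref{tiles}(iii). Every later letter of $x$ or $y$ then leaves an uncancelled factor in $\varphi_2$, so $n_2+n_2'\geq u-4$.

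\emph{Step 3: case (II).} Let $\omega=\lim_n\psi_{\xi|_n}(0)$ and $\rho(t)=\omega+\delta(t-\omega)$, and put
\[
E_{\mathsf r_a}=E(\psi_a),\qquad E_{\mathsf m}=E(\rho),\qquad E_{\mathsf l_a}=E(\psi_a^{-1}).
\]
Property (i) and the bounds for syllables without $\mathsf m$ are immediate. Any other syllable gives $\psi_y^{-1}\rho\psi_x(t)=\chi_1t+t_1$, where $\chi_1=\delta^{2|x|+1-2|y|}$ and
\[
\delta^{2|y|}t_1=2K\sum_{i\geq1}\big((\xi_i-y_i)\delta^{2i-2}+(x_i-\xi_i)\delta^{2i-1}\big).
\]
Here $x$ and $y$ are extended by zeros. For a block, $\chi_1=\delta$ and $t_1$ is bounded, which gives (ii). In general let $\delta^k$ be the first power with a non-zero coefficient. Then $k\leq\min\{2|y|,2|x|+1,2l+1\}$, and $|t_1|\geq K\delta^{k-2|y|}\geq K\max\{1,\chi_1\}$. So $t_1$ is dominant, and
\[
|v|=|t_1|\chi_1^{-1/d}\geq K\delta^{-((2|y|-k)+(2|x|+1-k))/d}\geq K\delta^{(4-u)/d}.
\]

\emph{Step 4: the choice of $J$.} The matrix $E_{\mathsf r_a}$ has infinite order. So the Zariski closure of the group it generates has a non-zero Lie algebra element $Y$, which does not depend on $J$. The condition that the matrices $H^kYH^{-k}$, $k\geq0$, generate $\mathfrak{sl}_d$ is Zariski open in $H\in SL_d(\R)$. It holds for some $H$. To see this, take a basis in which no off-diagonal entry of the non-scalar matrix $Y$ vanishes. Let $H$ be diagonal in that basis, with the ratios of its eigenvalues all distinct. The span of the $H^kYH^{-k}$ then contains every off-diagonal matrix unit. Since $SL_d(\Q)$ is dense in $SL_d(\R)$, we can choose a rational $J\in\mathcal U$ such that $H=JE_{\mathsf m}$ satisfies the condition. The group generated by the $G_c$ is then Zariski dense.
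\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{real}}

Let $T$ be admissible and let $\Gamma=\{(\beta,T^*(\beta)):\beta_\infty\leq\beta\leq\beta_0\}$. By convexity,
\begin{equation}\label{legendre}
T(q)=\max_{(\beta,f)\in\Gamma}(f-q\beta),\qquad\text{that is,}\qquad s(q)=\min_{(\beta,f)\in\Gamma}\Big(\beta+\frac{\beta-f}{q-1}\Big).
\end{equation}
On $\Gamma$ we have $f\geq0$, because $T(q)/q\geq-\beta_\infty$. We also have $f-\beta\leq T(q_0)+(q_0-1)\beta_0<0$. So $s$ is decreasing, and it is continuous on $[q_0,\infty]$ if we put $s(\infty)=\beta_\infty$. We may fix a rational $\kappa\in(0,1)$ such that, for $(\beta,f)\in\Gamma$ and $q\geq q_0$,
\[
0\leq f\leq\beta-\kappa,\qquad\beta\leq d-3\kappa,\qquad\kappa\leq s(q)\leq d-3\kappa.
\]
Let $\gamma,\eta$ be as in Proposition \ref{geometry} and put $\theta=\gamma\eta/(40d)$. Choose a rational mesh $\varepsilon>0$ with $2\varepsilon(q+1)\leq\theta(q-1)$ for all $q\geq q_0$.

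\emph{The sequence.} Cover $\Gamma$ by finitely many open rational boxes lying within distance $\varepsilon$ of it. Call a rational point $(\beta,f)$ in one of these boxes \emph{safe} if $f\geq0$ and
\[
s_{\beta,f}(q):=\beta+\frac{\beta-f}{q-1}>s(q)\qquad\text{for all }q\in[q_0,\infty].
\]
Every point of $\Gamma$ is a limit of safe points: increase $\beta$ slightly and do not increase $f$. Let $(u_i)$ list each safe point infinitely often.

Under hypothesis (a) of Theorem \ref{main} this list can be made computable. Indeed, $s_{\beta,f}$ and $s$ are both continuous and decreasing. So the displayed inequality holds if and only if there are rationals $q_0<q_1<\dots<q_n$ with $s_{\beta,f}(q_{j+1})>s(q_j)$ for $0\leq j\leq n$, where $q_{n+1}=\infty$. Such a certificate can be found by search whenever it exists.

Let $\zeta$ be a slow rounding of $(u_i)$ with mesh $\varepsilon$, rounding $\beta$ up and $f$ down. Its values have $f\geq0$ and lie within $2\varepsilon$ of $\Gamma$ in each coordinate. For Theorem \ref{main}, take $\zeta$ and its transcript $\xi$ from Theorem \ref{tiles}. For Theorem \ref{real}, take the transcript $\xi=\star\,\zeta|_1\star\zeta|_2\star\cdots$, where $\star$ is an unlabelled letter.

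\emph{The system.} Let $\lambda=n^{-H}$, where $H$ clears all denominators and $n$ is large. Take the matrices $G_c$ of Proposition \ref{enforce} with $\delta=\lambda^{\eta/20}$, and let the maps of type $c$ have linear part $\lambda G_c$.
\begin{itemize}
\item If $a$ has label $(\beta,f)$, each of the types $\mathsf l_a,\mathsf r_a$ has $\lambda^{-f}$ maps of probability $\lambda^\beta$.
\item If $a$ is unlabelled, each of these types has one map, of probability $\lambda^{3d}$.
\item The type $\mathsf m$ has $\lambda^{2\kappa-d}$ maps, sharing the remaining probability equally.
\end{itemize}
The remaining probability is positive since $\beta-f\geq\kappa-4\varepsilon>0$ for every label. There are at most $\lambda^{\kappa-d}$ maps in all. Take rational translations from the open set in Proposition \ref{geometry}. The system is strongly separated. It is Zariski dense in $GL_d(\R)$, because the $G_c$ are Zariski dense in $SL_d(\R)$ and $0<\lambda<1$. In the case of Theorem \ref{main} it is rational.

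\emph{The lower bound on the dimensions.} Fix $q\geq q_0$ and $s=s(q)$, and let $W_a$ be the common value of $W_{\mathsf l_a}$ and $W_{\mathsf r_a}$. By \eqref{legendre} and the choice of $\varepsilon$, a letter with label $(\beta,f)$ satisfies
\[
\lambda^{qd}\leq W_a=\lambda^{T(q)-f+q\beta}\leq\lambda^{-\theta(q-1)}.
\]
An unlabelled letter has $W_a=\lambda^{T(q)+3qd}\leq\lambda^{2qd+1}$. Finally $W_{\mathsf m}\leq\lambda^{\kappa(q-1)}$.

Safe points satisfy $f-q\beta<T(q)$. By our choice of rounding, the weights attached to the labels in any prefix of $\zeta$ therefore have product at most $1$. An unlabelled letter weighs at most $\lambda$ times the product of the weights of the terms for which it stands. So a prefix of $\xi$ containing $t$ complete rows has weight at most $\lambda^t$. Row $t+1$ has at most $t+2$ letters, and hence
\[
\sum_{n\geq0}W_{\bb_n}=W_{\mathsf m}\sum_{n\geq0}W_{\xi|_n}^2\leq W_{\mathsf m}\sum_{t\geq0}(t+2)\lambda^{2t}\leq3\lambda^{\kappa(q-1)}.
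\]
Since $\delta^{\gamma/d}=\lambda^{2\theta}$, Proposition \ref{enforce}(iii) gives $Z\leq C\sum_{k\geq0}\Xi^k$, where
\[
\Xi=2\lambda^{2\theta(q-1)}\sum_{a\in\A}W_a+\lambda^{-8\theta(q-1)}\sum_{n\geq0}W_{\bb_n}\leq2|\A|\lambda^{\theta(q-1)}+3\lambda^{(\kappa-8\theta)(q-1)}.
\]
For small $\lambda$ this is less than $1$ for all $q\geq q_0$ simultaneously. Proposition \ref{geometry} yields $\underline D_q(\mu)\geq s(q)$ and $d_q\geq s(q)$.

\emph{The upper bound and the level sets.} Fix $(\beta,f)\in\Gamma$. By Lemma \ref{means}, the mean label of $\xi|_n$ tends to $(\beta,f)$ along a sequence of $n$. Let $l_k\to\infty$ be the lengths of the corresponding blocks, and let $\mathcal B_k\subset\I^{l_k}$ consist of the words whose types spell the $k$th of them. Then $|\mathcal B_k|=\lambda^{-l_k(f+o(1))}$. Each of these words has probability $\lambda^{l_k(\beta+o(1))}$ and, by Proposition \ref{enforce}(ii), all its singular values are $\lambda^{l_k(1+o(1))}$.

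Form a random infinite word $\bi$ by concatenating independent uniformly chosen words, using $\mathcal B_k$ exactly $kl_{k+1}$ times before passing to $\mathcal B_{k+1}$. Let $\nu$ be its law. The current block is always a vanishing proportion of the word so far. So, uniformly on the support of $\nu$,
\begin{equation}\label{moran}
p_{\bi|_n}=\lambda^{n(\beta+o(1))},\qquad\nu[\bi|_n]=\lambda^{n(f+o(1))},\qquad\alpha_j(A_{\bi|_n})=\lambda^{n(1+o(1))}\quad(1\leq j\leq d).
\end{equation}
Summing over these $\lambda^{-n(f+o(1))}$ cylinders gives $\underline\tau_\mu(q)\geq f-q\beta$. It also shows that \eqref{pressure} is at least $1$ when $s(1-q)=f-q\beta$. Maximising over $\Gamma$ gives $\overline D_q(\mu)\leq s(q)$ and $d_q\leq s(q)$. Thus $D_q(\mu)=d_q=s(q)$.

By strong separation and \eqref{moran}, at every point coded by the support of $\nu$ the local dimension of $\mu$ is $\beta$, and that of the image of $\nu$ is $f$. The set where $\mu$ has local dimension $\beta$ therefore has Hausdorff dimension at least $f=T^*(\beta)$. The reverse inequality follows from the standard bound $q\beta+\overline\tau_\mu(q)$ for this dimension \cite[Chapter 17]{FalBook}, applied for all $q\geq q_0$. So the system realises $T$, and both theorems are proved.\qed

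\subsection{Non-computable dimensions and phase transitions}

\begin{cor}\label{values}
Let $d\geq3$, let $q>1$ be rational and let $0<x<d$. Some rational system on $\R^d$ has $d_q=x$ if and only if $x$ is upper semicomputable. In that case there is a strongly separated, Zariski dense one with $D_q(\mu)=d_q=x$.
\end{cor}

\begin{proof}
Necessity was shown when we proved that (b) implies (a). For sufficiency, apply Theorem \ref{main} with $q_0=q$ to the linear function $T(t)=-tx(q-1)/q$.
\end{proof}

For instance, take $x=1-\sum4^{-n}$, summed over those $n\geq1$ for which the $n$th Turing machine halts on the empty input. We obtain a single rational system on $\R^3$ whose correlation dimension exists and agrees with Falconer's formula, but cannot be computed. By Falconer's theorem, the same number is the correlation dimension for almost every choice of translations.

The examples of \cite{FLMY} are differentiable but not analytic at $q=1$. Beyond $q=1$, the singularities can be placed at will.

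\begin{cor}\label{phase}
Let $q_0>1$ and let $\nu$ be a finite measure on $(q_0,\infty)$ with finite first moment. There is a strongly separated, Zariski dense planar system such that, on $(q_0,\infty)$, the distributional second derivative of $\tau_\mu$ is a positive multiple of $\nu$. If $q_0$ is rational, there is also a rational, strongly separated, Zariski dense system on $\R^3$ such that, for $q>q_0$, $\tau_\mu$ is differentiable at $q$ if and only if $q$ is irrational.
\end{cor}

\begin{proof}
For small rational $\epsilon>0$ the function
\[
T(q)=-(1-1/q_0)\,q+\epsilon\int\max\{t-q,0\}\,d\nu(t)
\]
is admissible, and $T''=\epsilon\nu$. Apply Theorem \ref{real}. For the second statement, let $(t_n)$ be a computable enumeration of the rationals greater than $q_0$, and take $\nu=\sum_n2^{-n}t_n^{-1}\delta_{t_n}$. Then $T$ is computable and Theorem \ref{main} applies.
\end{proof}

Our rational constructions need room to compare two words in separate coordinates, and they need non-zero entries off the diagonal. This leaves two cases undecided.

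\begin{ques}
For $q>1$ rational, are the $L^q$-dimensions of every rational planar system computable? Are those of every rational diagonal system computable, in any dimension and with overlaps allowed?
\end{ques}

\end{document}
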